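\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\makeatletter
\renewcommand{\paragraph}{\@startsection{paragraph}{4}{0pt}%
{\bigskipamount}{-0.5em}{\normalfont\normalsize\bfseries}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Log}{Log}

\begin{document}
\title{Concave holomorphic fillings from a chain of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Kasuya and Zuddas:
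(1) each closed contact $3$-manifold has infinitely many concave holomorphic
fillings, both K\"ahler and non-K\"ahler;
(2) there is a K\"ahler complex cobordism from any closed connected contact
$3$-manifold to any other. No holomorphic handle is attached. The K\"ahler
fillings and cobordisms all appear as domains in blow-ups of a neighborhood
of a chain of lines immersed in $\CP^2$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper, a \emph{contact $3$-manifold} $(M,\xi)$ is closed,
connected and oriented, and $\xi$ is positive and cooriented. It is natural to
ask when $M$ bounds a compact complex surface in such a way that $\xi$ is the
field of complex tangencies. If the boundary has to be strongly pseudoconvex,
then $\xi$ must be tight. Kasuya and Zuddas \cite{KZ} addressed the strongly
pseudoconcave case, where no restriction appears. Our purpose is to give a
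simpler proof of their two main theorems.

A complex surface with boundary is always understood to be a smooth domain in
a complex surface without boundary. Its boundary carries the boundary
orientation and the oriented plane field of complex tangencies.

\begin{definition}
A boundary component of a complex surface is a \emph{convex end of type}
$(M,\xi)$ if it is strongly pseudoconvex and contactomorphic to $(M,\xi)$. It
is a \emph{concave end of type} $(M,\xi)$ if it is strongly pseudoconcave and
contactomorphic to $(-M,\xi)$.
\end{definition}

\begin{definition}
Let $V$ be a compact connected complex surface. We call $V$ a \emph{concave
holomorphic filling} of $(M,\xi)$ if $\partial V$ is a concave end of type
$(M,\xi)$. We call $V$ a \emph{convex complex cobordism} from $(M_1,\xi_1)$ to
$(M_2,\xi_2)$ if $\partial V$ consists of a concave end of type $(M_1,\xi_1)$
and a convex end of type $(M_2,\xi_2)$.
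\end{definition}

The two theorems are as follows. In the first one we make explicit the sense
in which the fillings differ.

\begin{theorem}\label{fillings}
Every contact $3$-manifold has K\"ahler concave holomorphic fillings with
arbitrarily large $b_2^+$, and also non-K\"ahler ones with arbitrarily large
$b_2^+$. In particular, it has infinitely many fillings of each kind, no two
of which are homeomorphic or related by blow-ups and blow-downs.
\end{theorem}

\begin{theorem}\label{cobordisms}
For every ordered pair of contact $3$-manifolds, there is a K\"ahler convex
complex cobordism from the first to the second.
\end{theorem}

The argument of \cite{KZ} enlarges a filling one step at a time, following a
contact $(\pm1)$-surgery presentation of Ding and Geiges \cite{DG}. At each
step a holomorphic handle is glued along a real analytic approximation of a
transverse knot, the plurisuperharmonic defining functions are merged and
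smoothed, the new contact structure is identified, and the K\"ahler form is
extended over the handle (see also Remark \ref{comparison}).

We go in the opposite direction: we start from one explicit surface and remove
a piece of it. The surface is a chain of tubes around the coordinate lines of
$\CP^2$, winding many times around the coordinate triangle. It is K\"ahler
because it is immersed in $\CP^2$. As the chain grows it contains more and
more disjoint spheres of square $+1$, while its boundary remains the same
overtwisted $3$-sphere (Proposition \ref{chain}). Every contact $3$-manifold
is obtained from this sphere by Legendrian surgery. Using the spheres and some
blow-ups, we embed the trace of the surgery smoothly in the chain, with the
correct Chern class. A theorem of Eliashberg then makes it pseudoconvex, and
its complement is the filling (Theorem \ref{removal}). Doing this twice gives
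the cobordism.

Thus none of the four operations above is needed. We quote three standard
results, stated in Section \ref{prelim}. Two are results of contact topology
which together take the place of the Ding--Geiges theorem. The third, which is
not used in \cite{KZ}, is the ambient form of Eliashberg's construction of
Stein manifolds.

Several ingredients have appeared before. De Oliveira
\cite[proof of Theorem 2]{De} used a chain of three lines immersed in $\CP^2$
to produce a pseudoconcave surface with disjoint positive curves and
non-embeddable boundary. In the symplectic setting, the contact boundaries of
linear plumbings were described by Marinkovi\'c, Nelson, Rechtman, Starkston,
Tanny and Wang \cite{MNRSTW}, and Marinkovi\'c \cite{Ma} showed that
infinitely many plumbings can have the same overtwisted boundary. Gompf
\cite{Go} obtained pseudoconcave fillings as complements of Stein domains
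embedded in closed surfaces by Eliashberg's method; their boundaries are
necessarily Stein fillable. Removing double points by blowing up, and changing
framings by tubing into spheres, are standard in $4$-manifold topology. Our
contribution is the observation that these ideas combine to reach every
contact $3$-manifold. We do not discuss the additional statement of \cite{KZ}
on fillings of Calabi--Eckmann type.

Section \ref{prelim} collects the quoted results and constructs the chain of
lines. Section \ref{remove} contains the main step, the removal of a Stein
cobordism. Theorems \ref{fillings} and \ref{cobordisms} are deduced in
Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

\paragraph{Overtwisted contact structures}
A full Lutz twist along a transverse knot makes a contact structure
overtwisted and preserves its homotopy class as a plane field
\cite[Sections 4.3 and 4.5]{Ge}. We denote by $\zeta$ the result of one full
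Lutz twist on the standard contact structure of $S^3$.

\begin{theorem}[Eliashberg \cite{El89}]\label{classification}
Two overtwisted contact structures on a closed $3$-manifold are isotopic if
they are homotopic as oriented plane fields.
\end{theorem}

Hence any positive number of full Lutz twists on the standard sphere yields
$(S^3,\zeta)$.

\begin{theorem}[Etnyre--Honda \cite{EH}; see also {\cite[Section 1]{DGS}}]
\label{EH}
Given an overtwisted contact $3$-manifold, every contact $3$-manifold can be
obtained from it by Legendrian surgery, that is, contact $(-1)$-surgery, on a
Legendrian link.
\end{theorem}

\paragraph{Stein cobordisms in a complex surface}
The \emph{trace} of a Legendrian surgery from $(P,\eta)$ to $(M,\xi)$ is the
Weinstein cobordism $(S,\omega)$ obtained by attaching the corresponding
$2$-handles to $P\times[0,1]$. Its negative boundary $P\times\{0\}$ is
identified with $P$. We need the following case of the ambient Stein existence
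theorem.

\begin{theorem}[Eliashberg \cite{El90}; Cieliebak--Eliashberg
{\cite[Chapter 13]{CE}}]\label{ambient}
Let $(S,\omega)$ be the trace of a Legendrian surgery from $(P,\eta)$ to
$(M,\xi)$. Let $J$ be a complex structure on $S$ for which $P$ is strongly
pseudoconcave with complex tangencies $\eta$. Suppose that $J$ is homotopic to
an almost complex structure compatible with $\omega$, through almost complex
structures whose oriented complex tangencies along $P$ are $\eta$. Then there
is an embedding $h\colon S\to S$, equal to the identity near $P$, such that
$(h(S),J)$ is a Stein cobordism with a convex end of type $(M,\xi)$.
\end{theorem}

In its proof the cores of the handles are made totally real and then given
thin pseudoconvex neighborhoods. This takes place near the cores, and $P$ need
not be fillable. For a treatment of the method in dimension four, see
\cite{Go}.

\begin{remark}\label{chern}
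If $P=S^3$, the homotopy assumption holds as soon as $J$ and $\omega$ have the
same orientation and the same first Chern class. Indeed, choose a compatible
$J_0$ with complex tangencies $\eta$ along $P$. The almost complex structures
along $P$ with these tangencies and this orientation form a contractible
space, so $J_0$ can be deformed within that condition to agree with $J$ along
$P$. Up to homotopy, $S$ is obtained from $P$ by attaching $2$-cells. Hence
the only obstruction to a homotopy relative to $P$ lies in
$H^2(S,P;\pi_2(SO(4)/U(2)))\cong H^2(S;\Z)$. This group is free, and twice the
obstruction is $\pm(c_1(J)-c_1(J_0))$.
\end{remark}

\paragraph{Torus-invariant hypersurfaces}
Let $\Log\colon(\C^*)^2\to\R^2$ be the map
$(e^{x_1+i\theta_1},e^{x_2+i\theta_2})\mapsto(x_1,x_2)$. A plane curve
$\gamma$ with nowhere vanishing curvature is locally a regular level set of a
function $f$ with positive definite Hessian, and then $f\circ\Log$ is strictly
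plurisubharmonic. So $\Log^{-1}(\gamma)$ is strongly pseudoconvex as the
boundary of the convex side, and strongly pseudoconcave as the boundary of the
other side. Its complex tangencies are
\begin{equation}\label{tangencies}
\ker(\nu_1\,d\theta_1+\nu_2\,d\theta_2),
\end{equation}
where $(\nu_1,\nu_2)=\nabla f$ is normal to $\gamma$.

\paragraph{The chain of lines}
By a \emph{line} in a complex surface we mean an embedded holomorphic sphere
of self-intersection $+1$. By the adjunction formula, $c_1$ takes the value
$3$ on a line.

Let $[z_0:z_1:z_2]$ be homogeneous coordinates on $\CP^2$, with indices taken
modulo $3$. For $0<\eps<1/2$, consider the tubes
\[
T_j=T_j(\eps)=\bigl\{\,|z_j|^2\le\eps\,(|z_{j+1}|^2+|z_{j+2}|^2)\,\bigr\}.
\]
Thus $T_j$ is a neighborhood of the line $\{z_j=0\}$, and its complement is a
round open ball $B_j$ in the affine chart $z_j=1$. Adding the three
inequalities shows that $T_0\cap T_1\cap T_2=\emptyset$.

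For $m\ge1$, take disjoint copies of $T_0,T_1,\dots,T_{3m}$, and glue each one
to the next by the identity of $T_j\cap T_{j+1}$. Call the result $C_m(\eps)$.
The two gluing regions in a tube are disjoint compact sets. So $C_m(\eps)$ is
a compact connected Hausdorff space, and the natural map to $\CP^2$ identifies
it locally with one tube or with the union of two. This map makes its interior
a complex surface, and the Fubini--Study form pulls back to a K\"ahler form.
Notice that $C_m(\eps)\subset\Int C_{m'}(\eps')$ for $m\le m'$ and
$\eps<\eps'<1/2$.

Let $L_j$ be the line $\{z_j=0\}$ in the $j$-th tube. Non-consecutive tubes
are disjoint in $C_m(\eps)$, and hence so are their lines.

\begin{proposition}\label{chain}
For every $N\ge1$ there are two K\"ahler concave holomorphic fillings $Y$ and
$Y'$ of $(S^3,\zeta)$, with $Y'\subset\Int Y$, such that $\Int Y'$ contains
$N+1$ disjoint lines and $\Int Y-Y'$ contains $N$ disjoint lines. Each of
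these has a neighborhood biholomorphic to a neighborhood of a line in $\CP^2$.
\end{proposition}

\begin{proof}
We first describe the boundary of $C_m(\eps)$. On the round sphere
$\partial T_j$, put
\[
t=\frac{|z_{j+1}|^2}{|z_{j+1}|^2+|z_{j+2}|^2}\in[0,1].
\]
The part of $\partial T_j$ in $T_{j+1}$ is the solid torus $\{t\le\eps\}$, and
the part in $T_{j-1}$ is the solid torus $\{t\ge1-\eps\}$. Therefore
$\partial C_m(\eps)$ is formed by the part $\{t\ge\eps\}$ of the first sphere,
the parts $\{\eps\le t\le1-\eps\}$ of the intermediate ones, and the part
$\{t\le1-\eps\}$ of the last one.

Now apply $\Log$ in the chart $z_0=1$, away from the coordinate lines. The
ball $B_0$ becomes the convex region $\{e^{2x_1}+e^{2x_2}<1/\eps\}$, whose
boundary $\gamma_0$ has nowhere vanishing curvature. The images of $B_1$ and
$B_2$ are linearly equivalent to it, by cyclic permutation of the homogeneous
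coordinates. The closures of the three regions meet in a compact convex
curvilinear triangle $\Delta$, whose sides are the three arcs
$\eps\le t\le1-\eps$. So, apart from two circles near which it is the round
sphere $\partial T_0$, the boundary of $C_m(\eps)$ lies over the following
immersed curve: \emph{follow $\gamma_0$ up to the point $t=1/2$, go $m$ times
around $\partial\Delta$, and continue along the rest of $\gamma_0$.} The
surface $C_m(\eps)$ lies on the non-convex side of this curve.

Round off the three corners of $\Delta$, keeping the curvature nonzero. This
enlarges $C_m(\eps)$, by as little as we wish, to a smooth K\"ahler domain
$Y_m(\eps)$ with strongly pseudoconcave boundary. Along each circuit of the
rounded triangle the normal $(\nu_1,\nu_2)$ makes one full turn. By
\eqref{tangencies}, the contact manifold $-\partial Y_m(\eps)$ is thus
obtained from the standard sphere $\partial B_0$ by cutting along the torus
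$t=1/2$ and inserting $m$ full turns of the contact planes. This is the result
of $m$ full Lutz twists along a Hopf circle. By Theorem \ref{classification},
it is $(S^3,\zeta)$ for every $m\ge1$.

Finally, take $Y=Y_{2N}(1/4)$ and $Y'=Y_N(1/5)$, with the rounding so small
that $Y'\subset\Int C_N(1/4)$. The required lines are $L_0,L_3,\dots,L_{3N}$
and $L_{3N+3},L_{3N+6},\dots,L_{6N}$.
\end{proof}

\section{Removing a Stein cobordism}\label{remove}

In this section we show that a concave end of type $(S^3,\zeta)$ can be
exchanged for any other, provided that the surface contains enough lines. It
is essential that the number of lines required does not depend on the surface.

\begin{theorem}\label{removal}
For every contact $3$-manifold $(M,\xi)$ there is an integer $N(M,\xi)$ with
the following property. Let $Z$ be a compact connected complex surface with a
concave end $\Sigma$ of type $(S^3,\zeta)$, and suppose that $\Int Z$ contains
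$N(M,\xi)$ disjoint lines. Then a blow-up $\widetilde Z$ of $Z$ at finitely
many interior points contains a compact connected domain $Z'$ whose boundary
consists of $\partial Z-\Sigma$ and of a concave end of type $(M,\xi)$.
\end{theorem}

\begin{proof}
By Theorem \ref{EH}, $(M,\xi)$ is the result of Legendrian surgery on a link
$\Lambda_1\cup\dots\cup\Lambda_p$ in $(S^3,\zeta)$. Let $(S,\omega)$ be the
trace. Orient the link, and close up the core of the $i$-th handle with a
Seifert surface of $\Lambda_i$. This gives a basis $s_1,\dots,s_p$ of
$H_2(S;\Z)$. Put
\[
n_i=s_i\cdot s_i,\qquad r_i=\langle c_1(S,\omega),s_i\rangle .
\]
Then $n_i$ is the framing of the handle, and $n_i\equiv r_i\pmod 2$ because
$c_1$ is characteristic. Choose generically immersed disks $D_1,\dots,D_p$ in
$S^3\times[0,1)$ with $\partial D_i=\Lambda_i\times\{0\}$, and let $d$ be the
number of double points of their union. All these choices are made
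independently of $Z$. We set
\[
N(M,\xi)=\sum_{i=1}^p\bigl(3|n_i|+|r_i|+14d\bigr).
\]

\smallskip
\emph{Step 1: making the disks embedded.}
Identify $S^3\times[0,1]$ with a collar of $\Sigma$ that misses the given
lines, extending a contactomorphism on $S^3\times\{0\}$. Near each double
point, isotope the two sheets so that, as unoriented surfaces, they are the
coordinate axes of a holomorphic chart. Then blow up the point. The proper
transforms, still called $D_i$, are disjoint smoothly embedded disks.

Let $\delta_i$ be the homology class of $D_i$ closed up with a Seifert surface
in $\Sigma$, and put
\[
a_i=\delta_i\cdot\delta_i,\qquad b_i=\langle c_1,\delta_i\rangle .
\]
Again $a_i\equiv b_i\pmod2$. The collar has no second homology, so $\delta_i$
is a combination of the $d$ exceptional classes. The coefficients have
absolute value at most $2$, since $D_i$ meets each exceptional curve
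transversely in at most two points. Hence $|a_i|\le4d$ and $|b_i|\le2d$.

\smallskip
\emph{Step 2: correcting the framings and the Chern numbers.}
Let $F$ be an embedded sphere in the interior, disjoint from all the disks.
The complement of finitely many surfaces in a connected $4$-manifold is
connected. So we can tube $D_i$ to $F$, with either orientation of $F$, along
an arc that misses the other disks and the lines not yet used. The disks
remain disjoint and embedded, and $\delta_i$ becomes $\delta_i\pm[F]$. We take
for $F$ either an unused line, or the exceptional curve of a new blow-up at a
point off the disks and the lines. The pair $(a_i,b_i)$ then changes by
\[
(1,\pm3)\qquad\text{or}\qquad(-1,\pm1),
\]
respectively, and the sign is ours to choose.

We want to change $(a_i,b_i)$ by $(\alpha,\beta)=(n_i-a_i,\,r_i-b_i)$, where
$\alpha\equiv\beta\pmod 2$. With $|\alpha|$ moves we achieve $a_i=n_i$. The
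remaining error in $b_i$ is even, and its absolute value is at most
$3|\alpha|+|\beta|$. We remove it with the double moves
\[
(1,3)+(-1,-1)=(0,2),\qquad (1,-3)+(-1,1)=(0,-2).
\]
The number of lines spent on $D_i$ is at most
\[
|\alpha|+\tfrac12\bigl(3|\alpha|+|\beta|\bigr)\le 3|\alpha|+|\beta|
\le3|n_i|+|r_i|+14d .
\]
So there are enough lines to achieve $(a_i,b_i)=(n_i,r_i)$ for all $i$. Let
$\widetilde Z$ be the resulting blow-up of $Z$.

\smallskip
\emph{Step 3: making the trace pseudoconvex.}
A regular neighborhood of $\Sigma\cup D_1\cup\dots\cup D_p$ in $\widetilde Z$
is a collar with $2$-handles attached along the knots $\Lambda_i$, with
framings $a_i=n_i$. We thus have an orientation-preserving embedding
$S\subset\widetilde Z$, which extends the contactomorphism onto $\Sigma$ and
sends $s_i$ to $\delta_i$. Since $b_i=r_i$, the induced complex structure $J$
on $S$ satisfies $c_1(J)=c_1(S,\omega)$. By Remark \ref{chern} and Theorem
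\ref{ambient}, there is a domain $h(S)\subset\widetilde Z$ bounded by $\Sigma$
and by a convex end of type $(M,\xi)$.

Let $Z'$ be the closure of $\widetilde Z-h(S)$. Seen from $Z'$, the convex end
of $h(S)$ is a concave end of type $(M,\xi)$. Since this hypersurface and
$\widetilde Z$ are both connected, $Z'$ is connected.
\end{proof}

\section{Construction of the fillings and the cobordisms}\label{proofs}

It remains to apply Theorem \ref{removal} to the pair $Y'\subset Y$ of
Proposition \ref{chain}. We use two elementary facts. A blow-up of a K\"ahler
surface at finitely many points is K\"ahler. Also, removing from a connected
manifold an interior domain with connected boundary leaves it connected.

\begin{proof}[Proof of Theorem \ref{fillings}]
Choose any $N\ge\max\{1,N(M,\xi)\}$, and apply Theorem \ref{removal} to
$Z=Y-\Int Y'$ with $\Sigma=\partial Y$. Then $W=Z'\cup Y'$ is a concave
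holomorphic filling of $(M,\xi)$. It is a domain in a blow-up of $Y$, so it is
K\"ahler. It contains the $N+1$ disjoint lines of $Y'$, so $b_2^+(W)>N$.

Now take a thin tube $T=T_0(\eps)\subset\Int Y'$ around $L_0$, disjoint from
the other $N$ lines of $Y'$. A neighborhood of $\partial T$ in $W$ is a
spherical shell in $\C^2$, with $T$ on the outer side of the sphere. If $X$ is
a closed connected complex surface and $B\subset X$ is a round coordinate
ball, the same is true of $X-\Int B$ in $X$. After rescaling the coordinates,
we can therefore replace $T$ by $X-\Int B$. This gives a concave holomorphic
filling $W_X$ of $(M,\xi)$ with $b_2^+(W_X)\ge N$.

Let $X$ be the Hopf surface $(\C^2-\{0\})/(z\sim2z)$, which is diffeomorphic
to $S^1\times S^3$, and choose $B$ disjoint from an elliptic curve
$E\subset X$. Since $H_2(X-\Int B;\Z)=0$, the curve $E$ is null-homologous in
$W_X$. A K\"ahler form would have positive integral over $E$, so $W_X$ is not
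K\"ahler.

Finally, $N$ is arbitrarily large. So in both families we can choose a
sequence of fillings along which $b_2$ and $b_2^+$ strictly increase. The
first number is a homeomorphism invariant, and the second is unchanged by
blowing up.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cobordisms}]
Let $(M_1,\xi_1)$ and $(M_2,\xi_2)$ be given, and choose
$N\ge\max\{1,N(M_1,\xi_1),N(M_2,\xi_2)\}$. First apply Theorem \ref{removal}
to $Y'$. We obtain a concave holomorphic filling $W_2$ of $(M_2,\xi_2)$ inside
a blow-up of $Y'$, and hence in the interior of the corresponding blow-up
$\widetilde Y$ of $Y$.

The connected surface $Z=\widetilde Y-\Int W_2$ has a convex end of type
$(M_2,\xi_2)$ and a concave end of type $(S^3,\zeta)$. It still contains the
$N$ lines of $Y-Y'$. A second application of Theorem \ref{removal} exchanges
its concave end for one of type $(M_1,\xi_1)$. The result is a convex complex
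cobordism from $(M_1,\xi_1)$ to $(M_2,\xi_2)$. It is a domain in a blow-up of
$Y$, and so it is K\"ahler.
\end{proof}

\begin{remark}\label{comparison}
In the version of \cite{KZ} cited below, both contact $(\pm1)$-surgeries on a
Legendrian knot $K$ are said to be realized by attaching a thin holomorphic
handle along its transverse push-off $L$. For the coefficient $-1$, this step
appears to need a correction. A standard neighborhood of $K$ contains a torus
around $L$ whose characteristic leaves are longitudes, with framing one less
than the contact framing of $K$. If the handle is thin enough, this torus
survives the surgery, and its leaves become meridians of the new solid torus.
They are then Legendrian unknots with Thurston--Bennequin number $0$, so the
new contact structure is overtwisted. On the other hand, Legendrian surgery on
the standard sphere always gives a tight structure. The proofs above do not
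use this step, and they show that both theorems hold as stated in \cite{KZ}.
\end{remark}

\end{document}
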